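# A short proof of the conformal invariance of the $\Omega_3$ systems for $\mathfrak{sl}(3,\mathbb C)$ and $\mathfrak{so}(8,\mathbb C)$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kubo proved that the third-order system of Barchini, Kable and Zierau exists in the two cases they had left open, types $A_2$ and $D_4$. We give a short, self-contained proof. In type $D_4$ it comes down to applying one Chevalley generator to one cubic vector. It uses neither the invariance of the second-order systems nor the summation identity and tables on which the earlier proof rests. The same calculation determines both parameters of the system and shows that they are unique.

## 1. The theorem

### Definitions

Let $\mathfrak g$ be the complex simple Lie algebra of type $A_2$ or $D_4$, with a fixed Cartan subalgebra and positive system. Let $B$ be the invariant form for which roots have squared length $2$, and write $H_\epsilon$ for the coroot of a root $\epsilon$. Let $\gamma$ be the highest root and $z$ a root vector for $-\gamma$. The eigenspaces of $\operatorname{ad}H_\gamma$, with eigenvalues $-2,\dots,2$, give
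$$
\mathfrak g=\mathbb Cz\oplus V^-\oplus\mathfrak l\oplus V^+\oplus\mathfrak g_\gamma .
$$
Put $\bar{\mathfrak n}=\mathbb Cz\oplus V^-$ and $\mathfrak n=V^+\oplus\mathfrak g_\gamma$. The Heisenberg parabolic subalgebra is $\mathfrak q=\mathfrak l\oplus\mathfrak n$. We regard $\gamma$ as the character $B(H_\gamma,\cdot)$ of $\mathfrak q$.

Let $G$ be a connected Lie group whose Lie algebra is a real form of $\mathfrak g$ compatible with this grading. Let $\bar N$ and $Q$ be the connected subgroups corresponding to $\bar{\mathfrak n}$ and $\mathfrak q$. Write $R(u)$ for the left-invariant differential operator defined by an element $u$ of the enveloping algebra. For $s\in\mathbb C$, the algebra $\mathfrak g$ acts on $C^\infty(\bar N)$ by
$$
(\Pi_s(X)\varphi)(g)=-s\gamma(X'_{\mathfrak q})\,\varphi(g)-(R(X'_{\bar{\mathfrak n}})\varphi)(g),
\qquad X'=\operatorname{Ad}(g^{-1})X, \tag{1}
$$
where the subscripts refer to $\mathfrak g=\bar{\mathfrak n}\oplus\mathfrak q$. This is the action on the line bundle $\mathcal L_{-s}$ of [6].

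Differential operators $D_1,\dots,D_r$ on $\bar N$ form a *conformally invariant system* for $\Pi_s$ if they are linearly independent at every point and
$$
[\Pi_s(X),D_j]\in\textstyle\sum_i C^\infty(\bar N)\,D_i\qquad\text{for all }X\in\mathfrak g\text{ and all }j.
$$

Let $p$ run over a basis of $V^-$, and let $p^*$ run over the $B$-dual basis of $V^+$. Write $a\circ b=\frac12(ab+ba)$. For $Z\in\mathfrak l$, $Y\in V^-$ and $t\in\mathbb C$, define elements of $U(\bar{\mathfrak n})$ by
$$
\omega_2(Z)=\frac12\sum_p\,[p,Z]\circ[p^*,z],
\qquad
\omega_3^t(Y)=\sum_p p\,\omega_2([p^*,Y])+tYz. \tag{2}
$$
The third-order operators are $\Omega_3^t(Y)=R(\omega_3^t(Y))$. They do not depend on the basis, and rescaling $z$ multiplies them all by one constant. This is the normalization in which the theorems of [6] hold. The appendix gives the comparison and treats a discrepancy in the formula for $\Omega_2$ displayed there.

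Finally, let $M_s=U(\mathfrak g)\otimes_{U(\mathfrak q)}\mathbb C_{s\gamma}$ be the generalized Verma module, with generator $v=1\otimes1$. By the Poincaré–Birkhoff–Witt (PBW) theorem, $u\mapsto uv$ is a linear bijection $U(\bar{\mathfrak n})\to M_s$.

**Theorem.** *Let $E$ be an irreducible $\mathfrak l$-submodule of $V^-$, that is, one of the two root spaces in type $A_2$, or all of $V^-$ in type $D_4$. The operators $\Omega_3^t(Y)$, with $Y$ running over a basis of $E$, form a conformally invariant system for $\Pi_s$ if and only if*
$$
(s,t)=\left(0,\tfrac34\right)\ \text{ in type }A_2,\qquad\quad (s,t)=(-1,0)\ \text{ in type }D_4 .
$$
*At these values $F=\omega_3^t(E)v$ is a $\mathfrak q$-submodule of $M_s$, and the induced homomorphism $U(\mathfrak g)\otimes_{U(\mathfrak q)}F\to M_s$ has nonzero proper image. In particular, $M_s$ is reducible.*

### Previous work

Barchini, Kable and Zierau introduced these operators and proved that the $\Omega_3$ system exists for the exceptional Lie algebras [1]. Their work [1, 2] left types $A_2$ and $D_4$ open. Kubo settled $D_4$ in [5] and both cases in [6, §§4–5]. The theorem above is his, except that the uniqueness of $t$ in type $D_4$ is not stated there. Frahm [3] later studied these systems through symplectic invariants, concentrating on the second-order system.

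The only earlier proof for $D_4$ that I know is the one common to [5] and [6]. It needs three ingredients:

1. The conformal invariance of the three second-order systems, from [1, Theorem 5.2] and the table in [1, §8.10].
2. A summation identity for double commutators, from [1, Proposition 2.2], with a constant from [1, §8.4].
3. Variable-coefficient formulas for the commutators of $\Pi_s(X)$ with the first- and second-order operators, which are then differentiated and combined.

The value $t=0$ is suggested there by data in [1]. The necessity of $s=-1$ comes from a separate argument with infinitesimal characters.

### What is new

The contribution is the proof in type $D_4$, which uses none of these ingredients. We evaluate (2) only at the highest weight vector of $V^-$. In the tensor basis of $V^-\cong\mathbb C^2\otimes\mathbb C^2\otimes\mathbb C^2$, no structure constants have to be looked up, and the result is the short cubic (8). Existence and uniqueness both follow from the identity (9), obtained by adding four one-line calculations.

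The reduction in Section 2 is standard; compare [4], [2, Theorems 15 and 19] and [6, §§2–3]. We prove it in full, so that no result of those papers is assumed. In type $A_2$, Kubo's proof is already a direct Verma module calculation. Ours is that calculation with $s$ left variable.

## 2. Reduction to one vector

**Lemma 1.** *Let $u_1,\dots,u_r\in U(\bar{\mathfrak n})$ be linearly independent. The operators $R(u_j)$ form a conformally invariant system for $\Pi_s$ if and only if the span $F$ of the vectors $u_jv$ is $\mathfrak q$-stable.*

*Proof.* Let $\chi>0$ be the character by which $Q$ acts on $\mathfrak g_\gamma$. Extend each $\varphi\in C^\infty(\bar N)$ to the open set $\bar NQ$ by $\varphi(ga)=\chi(a)^s\varphi(g)$. Then $R(Z)\varphi=s\gamma(Z)\varphi$ for $Z\in\mathfrak q$. Hence, for $u\in U(\mathfrak g)$, the function $(R(u)\varphi)|_{\bar N}$ depends only on $m=uv\in M_s$. Call it $D_m\varphi$.

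On the extended functions, $\Pi_s(X)$ is infinitesimal left translation. This commutes with $R(u)$ and equals $-R(X')$ at the point $g$. Therefore $(D_m\Pi_s(X)\varphi)(g)=-(D_{X'm}\varphi)(g)$. Subtracting this from (1) applied to $D_m\varphi$ gives
$$
([\Pi_s(X),D_m]\varphi)(g)=(D_{X'_{\mathfrak q}m}\varphi)(g)-s\gamma(X'_{\mathfrak q})(D_m\varphi)(g).
$$
By PBW, at any point $g$ the functional $\varphi\mapsto(D_m\varphi)(g)$ determines $m$. So the $R(u_j)$ are independent at every point. If $F$ is $\mathfrak q$-stable, the displayed formula gives conformal invariance; the coefficients are linear in $X'$, hence smooth in $g$. For the converse, take $g=1$ and $X\in\mathfrak q$. ∎

Let $\alpha_i$ be the simple roots and $e_i,f_i,h_i$ the Chevalley generators, so that $B(e_i,f_i)=1$. Number them so that $x=f_0$ is the highest weight vector of $E$. In type $A_2$ the nodes are $0,1$, in either order. In type $D_4$ the central node is $0$ and the others are $1,2,3$.

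**Lemma 2.** *Suppose $\omega_3^t(x)\neq0$. The system in the theorem is conformally invariant if and only if $\omega_3^t(x)v$ is killed by $e_0$ and $e_1$ in type $A_2$, or by $e_0$ alone in type $D_4$.*

*Proof.* The expression $\omega_3^t(Y)$ is built from brackets, products and the $\mathfrak l$-invariant tensor $\sum p\otimes p^*$. It is linear in $Y$ and in $z$. Since $[Z,z]=-\gamma(Z)z$ for $Z\in\mathfrak l$, we get
$$
Z\,\omega_3^t(Y)v=\omega_3^t([Z,Y])v+(s-1)\gamma(Z)\,\omega_3^t(Y)v. \tag{3}
$$
As $E$ is irreducible, $\omega_3^t$ is injective on $E$ and $F=\omega_3^t(E)v$ is an irreducible $\mathfrak l$-module. By Lemma 1, the system is invariant exactly when $\mathfrak nF\subseteq F$. Now $H_\gamma$ acts on $F$ by the scalar $2s-3$, and $\mathfrak n$ raises its eigenvalues. So the condition is $\mathfrak nF=0$.

The vectors of $F$ killed by $\mathfrak n$ form an $\mathfrak l$-submodule, so it is enough to test $\omega_3^t(x)v$. By (3), this vector is killed by those $e_i$ that lie in $\mathfrak l$. The remaining $e_i$ are the ones listed, and they lie in $\mathfrak n$. Since all the $e_i$ together generate a subalgebra containing $\mathfrak n$, the lemma follows. ∎

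## 3. Proof of the theorem

### Formulas common to both types

Write $e=e_0$ and $h=h_0$, so that $ev=0$ and $hv=sv$. Let $y\in V^-$ be a root vector for $\alpha_0-\gamma$, and scale $z$ so that $z=[y,x]$. Since $\gamma(h)=1$ and $2\alpha_0-\gamma$ is not a root,
$$
[h,x]=-2x,\quad [h,y]=y,\quad [h,z]=-z,\qquad [e,x]=h,\quad [e,y]=0,\quad [e,z]=-y.
$$
Consequently
$$
\begin{aligned}
e\,x^2y\,v&=(hxy+xhy)v=2s\,xy\,v,\\
e\,xz\,v&=(hz-xy)v=\big((s-1)z-xy\big)v.
\end{aligned}\tag{4}
$$

We evaluate (2) in a basis of root vectors. If $p$ has weight $-\epsilon$, then $[p,[p^*,z]]=-[H_\epsilon,z]=z$. Thus $[p^*,z]$ is the unique root vector $q\in V^-$ with $[p,q]=z$. If the basis is arranged in pairs $(p,q)$ with $[p,q]=z$, then $[p^*,z]=q$ and $[q^*,z]=-p$, so
$$
\omega_2(Z)=\frac12\sum_{(p,q)}\big(p\circ[Z,q]-[Z,p]\circ q\big). \tag{5}
$$

### Type $A_2$

Take $y=f_1$. The only pair is $(y,x)$, so (5) gives $\omega_2(h)=-\frac32\,x\circ y=-\frac32xy-\frac34z$. Since $[x^*,x]=h$ and $[y^*,x]=0$,
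$$
\omega_3^t(x)=-\tfrac32x^2y+\tau\,xz,\qquad \tau=t-\tfrac34. \tag{6}
$$
This is nonzero by PBW. We have $[e_1,x]=0$, $[e_1,y]=h_1$, $[e_1,z]=x$ and $h_1v=sv$. Together with (4), these give
$$
e_0\,\omega_3^t(x)v=\big(-(3s+\tau)xy+\tau(s-1)z\big)v,
\qquad
e_1\,\omega_3^t(x)v=\big(\tau-\tfrac32s\big)x^2v.
$$
Both vanish exactly when $s=\tau=0$. By Lemma 2, the system is invariant exactly when $(s,t)=(0,\frac34)$.

### Type $D_4$

**The basis.** Here $\gamma=2\alpha_0+\alpha_1+\alpha_2+\alpha_3$. Throughout, $\{i,j,k\}=\{1,2,3\}$. The outer nodes give three commuting copies of $\mathfrak{sl}_2$, under which $V^-\cong\mathbb C^2\otimes\mathbb C^2\otimes\mathbb C^2$. Its tensor basis is
$$
x,\qquad b_i=[f_i,x],\qquad c_k=[f_i,b_j]=[f_j,b_i],\qquad y=[f_k,c_k],
$$
where $y$ does not depend on $k$ because $f_1,f_2,f_3$ commute.

Two basis vectors commute unless their weights add up to $-\gamma$. In particular $[x,c_i]=0$, and bracketing this with $f_i$ gives $[b_i,c_i]=[y,x]=z$. So the pairs in (5) are $(y,x)$ and the three pairs $(b_i,c_i)$. We need the following brackets.

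| $p$ | $x$ | $b_i$ | $b_j$ | $c_i$ | $c_j$ | $y$ |
|---|---|---|---|---|---|---|
| $[h,p]$ | $-2x$ | $-b_i$ | $-b_j$ | $0$ | $0$ | $y$ |
| $[e_i,p]$ | $0$ | $x$ | $0$ | $0$ | $b_k$ | $c_i$ |
| $[e,p]$ | $h$ | $-f_i$ | $-f_j$ | $0$ | $0$ | $0$ |
| $[p^*,x]$ | $h$ | $-e_i$ | $-e_j$ | $0$ | $0$ | $0$ |

The first row records weights, and the second is the action of $e_i$ on the $i$-th tensor factor. The zeros in the last two rows occur because the weights in question are not roots. Finally, $[e,b_i]=[f_i,h]=-f_i$, while $[b_i^*,x]$ is a multiple of $e_i$ with coefficient $B([b_i^*,x],f_i)=B(b_i^*,[x,f_i])=-1$.

**The cubic.** Put $\sigma=b_1c_1+b_2c_2+b_3c_3$. Formula (5) and the first two rows of the table give
$$
\omega_2(h)=-\tfrac32\,x\circ y+\tfrac12\sum_i b_i\circ c_i=\tfrac12(\sigma-3xy-3z),
\qquad
\omega_2(e_i)=b_jb_k-xc_i. \tag{7}
$$
By the last row, $\omega_3^t(x)=x\,\omega_2(h)-\sum_i b_i\,\omega_2(e_i)+t\,xz$. Hence
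$$
\omega_3^t(x)=-\tfrac32w+t\,xz,\qquad\text{where}\quad w=x^2y-x\sigma+2b_1b_2b_3+xz. \tag{8}
$$
This is nonzero by PBW.

**The action of $e$.** The first and last terms of $w$ are covered by (4). For the other two, use the third row of the table and $f_1v=f_2v=f_3v=0$:
$$
\begin{aligned}
e\,x\sigma\,v&=\Big(h\sigma-x\sum_i f_ic_i\Big)v=\big((s-1)\sigma-3xy\big)v,\\
e\,b_1b_2b_3\,v&=-(f_1b_2b_3+b_1f_2b_3)v=-(c_3b_3+b_2c_2+b_1c_1)v=(z-\sigma)v.
\end{aligned}
$$
Adding the four contributions, we obtain
$$
\boxed{\,e\,w\,v=(s+1)\,(2xy-\sigma+z)\,v.\,} \tag{9}
$$
Therefore
$$
e\,\omega_3^t(x)v=-\tfrac32(s+1)(2xy-\sigma+z)v+t\big((s-1)z-xy\big)v .
$$
This vanishes for $(s,t)=(-1,0)$. Conversely, suppose it vanishes. Since $xy$, $\sigma$ and $z$ are linearly independent, the coefficient of $\sigma$ forces $s=-1$, and then the coefficient of $xy$ forces $t=0$. By Lemma 2, the system is invariant exactly when $(s,t)=(-1,0)$.

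### The homomorphism

In either type, at the stated values $F$ is a nonzero $\mathfrak q$-submodule of $M_s$. The induced homomorphism has image $U(\bar{\mathfrak n})F$. The eigenvalues of $H_\gamma$ on this image are at most $2s-3$, whereas $H_\gamma v=2s\,v$. So the image is nonzero and proper. This completes the proof. ∎

## Appendix. Comparison with Kubo's notation

In [6], root vectors satisfy $B(X_\alpha,X_{-\alpha})=1$. For roots $\alpha,\beta$ of $V^+$, put $\beta'=\gamma-\beta$ and define constants by $[X_\beta,X_{\beta'}]=N_{\beta,\beta'}X_\gamma$ and $[Z,X_\alpha]=\sum_\beta M_{\alpha,\beta}(Z)X_\beta$. Take $z=X_{-\gamma}$. Invariance of $B$ gives
$$
[X_{-\beta'},Z]=\sum_\alpha M_{\alpha,\beta'}(Z)X_{-\alpha},\qquad [X_{\beta'},z]=N_{\beta,\beta'}X_{-\beta}.
$$
So the first formula in (2) reads
$$
\omega_2(Z)=\frac12\sum_{\alpha,\beta}N_{\beta,\beta'}M_{\alpha,\beta'}(Z)\,X_{-\alpha}\circ X_{-\beta},
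$$
and the second is Kubo's definition $\Omega_3^t=\tilde\Omega_3+tC_3$.

This is the $\omega_2$ with which Kubo computes. It satisfies $\omega_2(H_\gamma)=0$ by (5), as he uses in [6, §5]. Also (6), after rescaling $z$, is exactly his expression in [6, §4].

However, the displayed formula [6, (3.1)] has the opposite sign and an ordinary product in place of $\circ$. Read literally, it defines
$$
\hat\omega_2(Z)=-\omega_2(Z)+\tfrac14\operatorname{tr}\big(\operatorname{ad}Z|_{V^-}\big)z=-\omega_2(Z)-\tfrac d8\,\gamma(Z)z,\qquad d=\dim V^-,
$$
which does not vanish at $H_\gamma$. The difference only reparametrizes the family. Since $\sum_p\gamma([p^*,Y])\,p=Y$, the cubic built from $\hat\omega_2$ is
$$
\hat\omega_3^{\,t}=-\omega_3^{\,d/8-t}.
$$
Our theorem therefore covers the literal reading as well. The values of $s$ are unchanged, and the invariant operators are the same up to sign. They then carry the labels $t=-\frac12$ in type $A_2$ and $t=1$ in type $D_4$.
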